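\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ca}{Cap}
\DeclareMathOperator{\leb}{Leb}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Capacity of uniform $G_\delta$-sets and of exceptional parameters]{Capacity of uniform $G_\delta$-sets and of exceptional parameters of random matrix products}
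\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 31A15, 37H15. Secondary: 11J83.}
\keywords{Logarithmic capacity, phase transition, random matrix products.}

\begin{abstract}
We compute the logarithmic capacity of every uniform $G_\delta$-set of Kleptsyn and Quintino, with no regularity assumption on the lengths of the generating intervals. It is zero or full according to the convergence or divergence of an explicit series. In particular, it is full at the critical point of their phase transition.

We then solve the problem for which these sets were a model: in the parametric Furstenberg theorem, the set of parameters with zero lower Lyapunov exponent almost surely has full capacity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The setting}
For finite measures on $\R$ with compact support, put
$$
I(\mu,\nu):=\iint -\log|x-y|\,d\mu(x)\,d\nu(y),\qquad I(\mu):=I(\mu,\mu).
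$$
\begin{defn}
The \emph{logarithmic capacity} of a bounded set $X$ is $\Ca(X):=\sup e^{-I(\mu)}$, where $\mu$ runs over the probability measures with $\supp\mu\subset X$. A set $X\subset[0,1]$ has \emph{full capacity} if $\Ca(X\cap U)=\Ca(U)$ for all open $U\subset(0,1)$. In this case $\Ca(X)=\Ca([0,1])=1/4$.
\end{defn}

Take lengths $0\le r_n<1/n$. Let $V_n$ be the union of the $n$ open intervals of length $r_n$ with centers $\frac{2j+1}{2n}$, $0\le j<n$; it is empty if $r_n=0$. Kleptsyn and Quintino~\cite{KQ} introduced the \emph{uniform $G_\delta$-set}
$$
S:=\bigcap_{m\ge1}\bigcup_{n\ge m}V_n .
$$
For $r_n=e^{-n^\alpha}$ they proved that $S$ has full capacity if $\alpha<2$ and zero capacity if $\alpha>2$. They conjectured full capacity at $\alpha=2$.

Their motivation came from products of i.i.d.\ matrices in $SL(2,\R)$,
$$
T_n(a)=A_{\omega_n}(a)\cdots A_{\omega_1}(a),
$$
depending on a parameter $a$ from a compact interval, which we rescale to $[0,1]$. Following Gorodetski and Kleptsyn~\cite{GK}, assume that:
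\begin{itemize}
\item[(F)] for each $a$, the support of the law of $A_\omega(a)$ lies in no compact subgroup and preserves no finite union of lines;
\item[(B)] $A_\omega(\cdot)$ is $C^1$, and $\|A_\omega(a)\|,\|A'_\omega(a)\|\le M$ for all $\omega,a$;
\item[(M)] $\frac{d}{da}\arg(A_\omega(a)v)\ge\gamma>0$ for all $\omega,a$ and $v\ne0$.
\end{itemize}
By Furstenberg's theorem, for each fixed $a$ the sequence $\frac1n\log\|T_n(a)\|$ almost surely tends to a constant $\lambda(a)>0$. The random exceptional sets are
\begin{align*}
S_0&:=\{a:\ \liminf\tfrac1n\log\|T_n(a)\|=0\},\\
S_e&:=\{a:\ \liminf\tfrac1n\log\|T_n(a)\|<\lambda(a)\}\supset S_0.
\end{align*}
A set of matrices is \emph{uniformly hyperbolic} if, for some $c>0$ and $\eta>1$, every product of $n$ of its elements has norm at least $c\eta^n$. Let $\Sigma$ be the set of $a$ for which the support of the law of $A_\omega(a)$ is not uniformly hyperbolic. The parametric Furstenberg theorem of~\cite{GK} treats the case $\Sigma=[0,1]$. It says, in particular, that almost surely $S_0$ is a dense $G_\delta$-set and $S_e$ has Hausdorff dimension zero. Full capacity of these sets was predicted in~\cite{KQ,Q}.

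\subsection{Statement of results}
Our first theorem covers all uniform $G_\delta$-sets. Let $\varphi$ be Euler's function, set $1/|\log 0|:=0$, and put
$$
R_q:=\max\{r_{kq}:\ k\text{ odd}\}.
$$

\begin{theorem}[Phase transition]\label{t:main}
The set $S$ has full capacity if the series
\begin{equation}\label{eq:series}
\sum_{q\ge1}\frac{\varphi(q)}{|\log R_q|}
\end{equation}
diverges, and zero capacity if it converges.
\end{theorem}

\begin{cor}\label{c:mono}
If $r_n$ is eventually non-increasing, then \eqref{eq:series} can be replaced by $\sum_n n/|\log r_n|$. In particular, for $r_n=e^{-n^\alpha}$ the capacity is full if and only if $\alpha\le2$.
\end{cor}

Theorem~\ref{t:main} is a capacity analogue of Catlin's conjecture, which Koukoulopoulos and Maynard~\cite{KM} proved together with the Duffin--Schaeffer conjecture. Our proof does not use their work. The closest earlier result at a critical exponent with rational centers is due to Bazarbaev and Rakhimov~\cite{BR}. Averaging over prime denominators, they showed that the numbers approximable by infinitely many $p/q$ to within $e^{-q}/q^2$ have positive capacity for the kernel $\log^2|x-y|$.

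The second theorem confirms the prediction for random matrices, and it allows an arbitrary~$\Sigma$.

\begin{theorem}[Exceptional parameters]\label{t:matrix}
Assume \textup{(F)}, \textup{(B)} and \textup{(M)}. Almost surely,
$$
\Ca(S_0\cap U)=\Ca(\Sigma\cap U)\quad\text{for all open }U\subset(0,1).
$$
In particular, if $\Sigma=[0,1]$, then $S_0$ and $S_e$ almost surely have full capacity.
\end{theorem}

Consider the Anderson model on $\Z$ with a bounded non-constant i.i.d.\ potential. Its two-step transfer matrices satisfy the assumptions, with the energy as the parameter, and $\Sigma$ is the almost sure spectrum \cite[Remark~1.7]{GK}. Hence we have the following, including in the Bernoulli case.

\begin{cor}
In this model, the set of energies with zero lower Lyapunov exponent almost surely has the same capacity as the spectrum.
\end{cor}

For the Anderson model, Goldsheid and Sodin~\cite{GS} showed that $S_e$ has zero Hausdorff measure for every gauge $h$ with $\int_0h(t)\,dt/t<\infty$. Sodin~\cite{So} proved a converse under regularity assumptions on the potential and on the gauge. These results leave the capacity undecided, and its positivity is recorded as a conjecture in \cite[Remark~1.3]{So}.

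The method also applies to arbitrary open intervals $J_k$ with centers $c_k$ and lengths $l_k\to0$. Let $\widetilde S$ be the set of points of $[0,1]$ lying in infinitely many $J_k$. By a theorem of Lindeberg (see \cite[Corollary~1.4]{KQ}),
\begin{equation}\label{eq:Lind}
\sum_k\frac1{|\log l_k|}<\infty\quad\Longrightarrow\quad\Ca(\widetilde S)=0.
\end{equation}
In the other direction, we obtain a capacity version of the mass transference principle of Beresnevich and Velani~\cite{BV}.

\begin{theorem}\label{t:transfer}
If $\liminf_k|x-c_k|\cdot|\log l_k|<\infty$ for Lebesgue almost every $x\in[0,1]$, then $\widetilde S$ has full capacity. In particular, this holds almost surely if the $c_k$ are i.i.d.\ with a density that is positive almost everywhere on $[0,1]$, and the $l_k$ are non-random with $\sum_k1/|\log l_k|=\infty$.
\end{theorem}

Quintino~\cite{Q} proved the random statement for bounded densities and $l_k=e^{-ck^\alpha}$, $\alpha\le1$. By~\eqref{eq:Lind}, our condition on the lengths is optimal.

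\subsection{Plan of the paper}
The re-distribution technique of~\cite{KQ} moves a measure onto a smaller set with an arbitrarily small increase of energy. In Section~\ref{s:redistr} we show that it is enough to keep the energy \emph{bounded}, and we prove Theorem~\ref{t:transfer}. In Section~\ref{s:phase} we obtain such a bound for uniform $G_\delta$-sets from the integrality of resultants. Section~\ref{s:matrix} contains the proof of Theorem~\ref{t:matrix}, which uses the description of finite products from~\cite{GK}. Section~\ref{s:example} shows that Corollary~\ref{c:mono} fails without monotonicity.

\section{Re-distribution with bounded energy}\label{s:redistr}

From now on, measures are positive and live on $[0,1]$, where the kernel $-\log|x-y|$ is non-negative. Weak convergence means convergence against continuous functions. We use two classical facts \cite[Chapter~I, \S4]{La}.
\begin{itemize}
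\item[(E1)] The form $I(\cdot,\cdot)$ is a scalar product on differences of measures of finite energy. We denote its norm by $\|\cdot\|$.
\item[(E2)] If $\mu_n\to\mu$ weakly and the $I(\mu_n)$ are bounded, then $I(\mu)\le\liminf I(\mu_n)$, and $I(\mu_n,\nu)\to I(\mu,\nu)$ for every $\nu$ of finite energy.
\end{itemize}
Since $I(\mu)\ge\mu([0,1])^2\log4$, a sequence of bounded energy has weak limit points. By (E1) and (E2), convergence in norm therefore implies weak convergence.

\begin{defn}
Let $\cM(X)$ be the convex cone of measures of finite energy that are norm limits of measures with compact support in $X$. We call $X$ \emph{thick} in an open set $U\subset(0,1)$ if $\leb|_U\in\cM(X)$.
\end{defn}

Note that $\Ca(X)\ge e^{-I(\mu)}$ for every probability measure $\mu\in\cM(X)$.

\begin{lemma}\label{l:closed}
\textup{(1)} If $\mu_n\in\cM(X)$ have bounded energies and converge weakly to $\mu$, then $\mu\in\cM(X)$.

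\textup{(2)} If $\mu\in\cM(X)$ and $g\ge0$ is a bounded Borel function vanishing outside an open set $U$, then $g\mu\in\cM(X\cap U)$.
\end{lemma}

\begin{proof}
(1) This is the Banach--Saks argument. By (E2), we can choose $N$ terms of the sequence, one after another, so that $|I(\mu_{n_i}-\mu,\mu_{n_j}-\mu)|\le1/N$ for $i\ne j$. Their average lies in $\cM(X)$, at distance $O(N^{-1/2})$ from~$\mu$.

(2) Take $\mu_n\to\mu$ in norm with $\supp\mu_n\subset X$. If $g$ is continuous with compact support in $U$, apply (1) to $g\mu_n$, using $I(g\mu_n)\le(\sup g)^2I(\mu_n)$. A general $g$ is an $L^1(\mu)$-limit of a uniformly bounded sequence of such functions, and we apply (1) again.
\end{proof}

Hypotheses of the type in (1) were used by Persson and Reeve~\cite{PR} to bound the Hausdorff dimension of limsup sets. The second part of the next proposition is the iteration from~\cite{KQ}; it is a form of the Baire property of the fine topology.

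\begin{proposition}\label{p:thick}
\textup{(1)} If $X$ is thick in $U$, then for every open $U'\subset U$ we have $\cM(U')\subset\cM(X\cap U')$, and so $\Ca(X\cap U')=\Ca(U')$.

\textup{(2)} If open sets $G_1,G_2,\dots$ are thick in $U$, then so is $\bigcap_mG_m$.
\end{proposition}

\begin{proof}
(1) Let $\nu$ have finite energy and compact support in $U'$. Average its translates by $t\in[-h,h]$. For small $h$ the result has a bounded density vanishing outside $U'$, so it lies in $\cM(X\cap U')$ by Lemma~\ref{l:closed}(2). Its energy is at most $I(\nu)$ by the Cauchy--Schwarz inequality. Let $h\to0$ and use Lemma~\ref{l:closed}(1).

(2) Let $\nu_0$ have finite energy and compact support in $U_0:=U$, and fix $\eps>0$. By part (1), we can choose recursively measures $\nu_m$ and open sets $U_m$ with
$$
\|\nu_m-\nu_{m-1}\|<2^{-m}\eps,\qquad \supp\nu_m\subset U_m\subset\overline{U_m}\subset U_{m-1}\cap G_m .
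$$
A weak limit point $\nu_\infty$ of $(\nu_m)$ has its support in $\bigcap_m\overline{U_m}\subset\bigcap_mG_m$, and $\|\nu_\infty-\nu_0\|\le\eps$ by (E2). Thus $\cM(\bigcap_mG_m)$ contains $\cM(U)$, and in particular $\leb|_U$.
\end{proof}

Thickness can be checked locally, with a weak bound on the energy. This is a variant of the classical instability of capacity; see Fernstr\"om~\cite{Fe}.

\begin{proposition}\label{p:local}
Suppose that for almost every $x\in U$ there is a constant $C_x$ such that, for arbitrarily small $\tau>0$, the interval $[x-\tau,x+\tau]$ supports a probability measure $\sigma\in\cM(X)$ with $I(\sigma)\le C_x/\tau$. Then $X$ is thick in~$U$.
\end{proposition}

\begin{proof}
Call a closed interval $B\subset U$ \emph{$C$-good} if its middle third supports a probability measure $\sigma_B\in\cM(X)$ with $I(\sigma_B)\le C/|B|$. Let $Y_C$ be the $G_\delta$-set of points interior to arbitrarily short $C$-good intervals. As $C\to\infty$, the sets $Y_C$ increase to a set of full measure in $U$. So it suffices to show that $\leb|_{Y_C}\in\cM(X)$.

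By Vitali's theorem, finitely many disjoint $C$-good intervals $B_i$ of length less than $\eps$ cover $Y_C$ up to measure $\eps$. The measures
$$
\mu_\eps:=\sum_i\leb(B_i\cap Y_C)\,\sigma_{B_i}\in\cM(X)
$$
converge weakly to $\leb|_{Y_C}$ as $\eps\to0$. The diagonal terms of $I(\mu_\eps)$ add up to at most $\sum_iC|B_i|\le C$. For $i\ne j$, the distance between the middle thirds of $B_i$ and $B_j$ is at least $|x-y|/3$ for all $x\in B_i$, $y\in B_j$. Hence the other terms add up to at most $I(\leb)+\log3$, and Lemma~\ref{l:closed}(1) applies.
\end{proof}

Let $u_{c,h}$ be the uniform probability measure on $[c-h,c+h]$. We will use the following bound, which is in~\cite{KQ} for disjoint intervals:
\begin{equation}\label{eq:two}
I(u_{c,h},u_{c',h'})\le\min\bigl(2-\log|c-c'|,\ 1-\log h\bigr).
\end{equation}
Indeed, the potential $\int-\log|x-y|\,du_{c,h}(x)$ is maximal at $y=c$, where it equals $1-\log h$. For $|y-c|\ge h$ it exceeds $-\log|y-c|$ by at most $-\frac12\int_0^1\log(1-t^2)\,dt<1$. So it is at most $1-\log|y-c|$ for all $y$. Applying this to both measures gives~\eqref{eq:two}.

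\begin{proof}[Proof of Theorem~\ref{t:transfer}]
Let $G_m=(0,1)\cap\bigcup_{k\ge m}J_k$. For almost every $x$ there is $C$ such that $J_k\subset[x-\tau_k,x+\tau_k]$ infinitely often, where $\tau_k=C/|\log l_k|$. The measure $u_{c_k,l_k/4}$ is supported in $J_k$, and its energy is at most $2C/\tau_k$ for large $k$. By Proposition~\ref{p:local}, each $G_m$ is thick in $(0,1)$. Proposition~\ref{p:thick} then gives full capacity.

In the random case, for almost every $x$ there is $c>0$ with $\PP(|c_k-x|\le t)\ge ct$ for small $t$. By the second Borel--Cantelli lemma, almost surely $|c_k-x|\le1/|\log l_k|$ infinitely often. It remains to apply Fubini's theorem.
\end{proof}

\section{Phase transition}\label{s:phase}

We first remove the repetitions among the centers. Let
$$
Z_q:=\Bigl\{\frac{p}{2q}:\ 0<p<2q,\ \gcd(p,2q)=1\Bigr\}.
$$
These sets are pairwise disjoint, and $\#Z_q=\varphi(2q)\in[\varphi(q),2\varphi(q)]$. The set of centers of $V_n$ is the union of the $Z_q$ over all factorizations $n=kq$ with $k$ odd. Let $\hV_q$ be the union of the open intervals of length $R_q$ centered at the points of $Z_q$. Then $\hV_q\subset V_{kq}$ for the odd $k$ at which the maximum defining $R_q$ is attained.

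For $R_q>0$ define a probability measure supported in $\hV_q$ and a weight:
$$
\nu_q:=\frac1{\varphi(2q)}\sum_{c\in Z_q}u_{c,R_q/4},\qquad w_q:=\frac{\varphi(2q)}{|\log R_q|}.
$$
Indices with $R_q=0$ are omitted in what follows.

\begin{lemma}\label{l:res}
The measures $\nu_q$ converge weakly to $\leb$. Moreover, with $C_0=2+\log2\pi$,
$$
I(\nu_q)\le C_0+\frac1{w_q},\qquad I(\nu_q,\nu_{q'})\le C_0\quad(q\ne q').
$$
\end{lemma}

We deduce the theorem first and prove the lemma afterwards.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that \eqref{eq:series} diverges. For each $n$ choose $n'$ with $D_n:=\sum_{q=n}^{n'}w_q\ge1$, and put $\mu_n:=D_n^{-1}\sum_{q=n}^{n'}w_q\nu_q$. By Lemma~\ref{l:res}, $\mu_n\to\leb$ weakly and
$$
I(\mu_n)\le C_0+\frac1{D_n^2}\sum_{q=n}^{n'}w_q\le C_0+1 .
$$
For $n\ge m$ the measure $\mu_n$ is supported in $G_m:=\bigcup_{j\ge m}V_j$. By Lemma~\ref{l:closed}, each $G_m$ is thick in $(0,1)$. By Proposition~\ref{p:thick}, $S=\bigcap_mG_m$ has full capacity.

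Suppose now that \eqref{eq:series} converges, and let $x\in S$ be irrational. Each time $x\in V_n$, the corresponding center lies in some $Z_q$ with $r_n\le R_q$, and so $x\in\hV_q$. These centers tend to $x$, hence $q\to\infty$. Thus, up to a countable set, $S$ is contained in $\limsup_q\hV_q$, which has zero capacity by~\eqref{eq:Lind}. Measures of finite energy do not charge countable sets, so $\Ca(S)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:mono}]
For large $q$ we have $R_q=r_q$, and $1/|\log r_q|$ is non-increasing. Since $\sum_{q\le n}\varphi(q)\asymp\sum_{q\le n}q$, summation by parts shows that the two series converge or diverge together.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:res}]
Write $e(x)=e^{2\pi ix}$. The points $e(c)$, $c\in Z_q$, are the roots of the cyclotomic polynomial $\Phi_{2q}$. For a fixed integer $h\ne0$, M\"obius inversion bounds the Ramanujan sum $\sum_{c\in Z_q}e(hc)$ in absolute value by $\sum_{d\mid h}d$. Since $\varphi(2q)\to\infty$ and $R_q\to0$, Weyl's criterion gives $\nu_q\to\leb$.

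For distinct centers $c\in Z_q$ and $c'\in Z_{q'}$, inequality~\eqref{eq:two} and the bound $|e(c)-e(c')|\le2\pi|c-c'|$ give
$$
I(u_{c,R_q/4},u_{c',R_{q'}/4})\le C_0-\log|e(c)-e(c')|.
$$
The product of $|e(c)-e(c')|$ over all such pairs is the absolute value of the resultant of $\Phi_{2q}$ and $\Phi_{2q'}$ if $q\ne q'$, and of the discriminant of $\Phi_{2q}$ if $q=q'$. In both cases it is a positive integer, so the logarithms have a non-negative sum. This proves the bound for $q\ne q'$. For $q=q'$ there are also $\varphi(2q)$ pairs with $c=c'$, each of energy at most $1+\log4+|\log R_q|\le C_0+|\log R_q|$. Dividing by $\varphi(2q)^2$ gives the bound on $I(\nu_q)$.
\end{proof}

\section{Exceptional parameters of random matrix products}\label{s:matrix}

Regard $A_\omega(\cdot)$ as a random element of $C([0,1],SL(2,\R))$. By (B), the support of its law is compact. We call the elements of this support \emph{letters}, and their finite products \emph{words}. Almost surely every $T_n$ is a word, and then $S_0\subset\Sigma$. Letters are $M$-Lipschitz and have norm at most~$M$.

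For a letter $A$, let $f_A(a,x)$ be a continuous branch of the argument of $A(a)v$, where $v=(\cos x,\sin x)$ and $x\in\R$. The map $f_A(a,\cdot)$ commutes with the shift by $\pi$ and has derivative $|A(a)v|^{-2}$. By (B) and (M),
\begin{equation}\label{eq:mono}
\gamma(b-a)\le f_A(b,x)-f_A(a,x)\le M^2(b-a)\qquad(a\le b).
\end{equation}
We replace $\gamma$ by $\gamma/M^2$, so that the inverse maps also satisfy the lower bound, with the direction of the parameter reversed. For a word $W$, define $f_W$ by composition. The \emph{number of turns}
$$
N_{W,x}([a,b]):=\frac{f_W(b,x)-f_W(a,x)}{\pi}
$$
defines a measure on $[0,1]$; we write $N_{n,x}$ for $N_{T_n,x}$. Completed turns are never lost: for $B=[a,b]$ and $y=f_W(a,x)$,
\begin{equation}\label{eq:super}
N_{W'W,x}(B)\ge\lfloor N_{W,x}(B)\rfloor+N_{W',y}(B).
\end{equation}

We will work in the open set of \emph{elliptic parameters}
$$
\cE:=\{a\in(0,1):\ |\tr W(a)|<2\text{ for some word }W\}.
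$$
An elliptic matrix has bounded powers. So $\cE\subset\Sigma$, and the results of~\cite{GK} apply on every compact interval in $\cE$. In particular, by \cite[Proposition~1.17]{GK} there is a non-random measure $\kappa$ on $\cE$, the \emph{density of states}, such that $\frac1nN_{n,x}(B)\to\kappa(B)$ almost surely for every $x$ and every compact interval $B\subset\cE$.

Finally, $S_0\cap(0,1)$ is the intersection of the random open sets
$$
G_m:=\{a\in(0,1):\ \|T_n(a)\|<e^{n/m}\text{ for some }n\ge m\}.
$$

Theorem~\ref{t:matrix} follows from four statements. The first two bound $\kappa$ from above and from below; they are needed because $\kappa$ may be singular.

\begin{proposition}\label{p:upper}
There are $C,s>0$ such that for each $x$, almost surely, for all large $n$ and all intervals $B\subset[0,1]$,
$$
N_{n,x}(B)\le C(n|B|^s+\log n).
$$
In particular, $\kappa(B)\le C|B|^s$ for intervals $B\subset\cE$.
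\end{proposition}

\begin{proposition}\label{p:lower}
For all but countably many $b\in\cE$ there is $C_b$ such that $\kappa([b-\tau,b+\tau])\ge\tau^{C_b}$ for all small $\tau$.
\end{proposition}

\begin{proposition}\label{p:dos}
Let $J\subset\cE$ be a compact interval. Almost surely, $\kappa|_J\in\cM(G_m)$ for every $m$.
\end{proposition}

\begin{proposition}\label{p:elliptic}
For every open $U\subset(0,1)$ we have $\Ca(\cE\cap U)=\Ca(\Sigma\cap U)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:matrix}]
Almost surely, Proposition~\ref{p:dos} holds for all $J$ with rational endpoints. Take $b$ as in Proposition~\ref{p:lower}, and let $B=[b-\tau,b+\tau]$ with $\tau$ small. By Lemma~\ref{l:closed}(2), the probability measure $\sigma=\kappa|_B/\kappa(B)$ lies in $\cM(G_m)$. By Propositions~\ref{p:upper} and~\ref{p:lower}, its potential at any $y\in B$ is
$$
\int_0^1\sigma([y-r,y+r])\,\frac{dr}r\le\int_0^1\min\bigl(1,\,C(2r)^s\tau^{-C_b}\bigr)\frac{dr}r=O(|\log\tau|).
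$$
So $I(\sigma)\le1/\tau$ for small $\tau$. By Proposition~\ref{p:local}, every $G_m$ is thick in $\cE$. Propositions~\ref{p:thick} and~\ref{p:elliptic} now give, for all open $U$,
$$
\Ca(S_0\cap U)\ge\Ca(\cE\cap U)=\Ca(\Sigma\cap U).
$$
The reverse inequality holds because $S_0\subset\Sigma$.
\end{proof}

\subsection{Contraction produces a turn}
An \emph{orbit} of a word $A_n\cdots A_1$ at a parameter $b$ is a sequence of non-zero vectors $v_0,\dots,v_n\in\R^2$ with $v_j=A_j(b)v_{j-1}$. Put $K:=M(1+1/\gamma)$.

\begin{lemma}\label{l:turn}
Let $B=[b-\tau,b+\tau]\subset[0,1]$, let $(v_j)$ be an orbit of $W=A_n\cdots A_1$ at $b$, and let $x=\arg v_0$. Suppose that for some $0\le m<n$,
\begin{equation}\label{eq:turn}
\sum_{m<j\le n}\frac{|v_m|^2}{|v_j|^2}\ge\frac{K^2}{\tau^2}.
\end{equation}
\begin{enumerate}
\item Then $N_{W,x}(B)\ge1$.
\item If \eqref{eq:turn} also holds with the sum taken over $0\le j<m$, then $\tr W(c)=0$ for some $c\in B$.
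\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x_j^-,x_j,x_j^+$ be the images of $x$ after $j$ letters at the parameters $b-\tau,b,b+\tau$. Put $\alpha_j=x_j-x_j^-$, $\beta_j=x_j^+-x_j$ and $t=\gamma\tau$. Then $\alpha_j,\beta_j\ge t$ for $j\ge1$. Suppose that $N_{W,x}(B)<1$. By~\eqref{eq:super}, $\alpha_j+\beta_j<\pi$ for all $j$, so
$$
0<Y_j:=\frac{\cot\alpha_j+\cot\beta_j}{|v_j|^2}<\frac{2}{t|v_j|^2}\qquad(1\le j\le n).
$$
If $v^\pm$ are any vectors with arguments $x_j^\pm$, then
$$
Y_j=\frac{\det(v^-,v^+)}{\det(v^-,v_j)\det(v_j,v^+)},
$$
and this expression is $SL(2,\R)$-invariant. To pass from $j-1$ to $j$, one applies $A_j(b)$ to the three vectors and then increases both angles by at least $t$. As $\cot'\le-1$, this gives $Y_j\le Y_{j-1}-2t/|v_j|^2$ for $j\ge2$.

For $m\ge1$ we get $2t\sum_{j>m}|v_j|^{-2}<Y_m$, so the sum in~\eqref{eq:turn} is less than $t^{-2}$. For $m=0$, the case $m=1$ and the bound $|v_0|\le M|v_1|$ show that it is less than $M^2(1+t^{-2})$. Both contradict~\eqref{eq:turn}.

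(2) Write $W=QP$ with $P=A_m\cdots A_1$. Apply (1) to $Q$ and, reversing the parameter, to $P^{-1}$, in both cases with initial vector $v_m$. As $a$ runs through $B$, the angle from $P(a)^{-1}v_m$ to $Q(a)v_m$ increases by at least $2\pi$. So it passes through an even and an odd multiple of $\pi$. At these parameters $v_m$ is an eigenvector of $PQ$, with a positive and a negative eigenvalue respectively. Hence $\tr W=\tr PQ$ changes sign on~$B$.
\end{proof}

\subsection{Bounds on the number of turns}
The next proof uses contraction on average, the idea behind Le Page's theorem on H\"older continuity of the integrated density of states~\cite{LP}.

\begin{proof}[Proof of Proposition~\ref{p:upper}]
By (F), for each $a$ we have $\frac1k\E\log|T_k(a)v|\to\lambda(a)>0$ uniformly in unit vectors $v$ \cite[Part~A, Corollary~III.3.4]{BL}. The function $\inf_v\E\log|T_k(a)v|$ is continuous in $a$ and superadditive in $k$. By compactness, one value of $k$ makes it at least $1$ for all $a$. In particular,
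\begin{equation}\label{eq:lambda}
\inf_a\lambda(a)>0.
\end{equation}
Since $\log|T_k(a)v|$ is bounded, Taylor's formula gives $s\in(0,1)$ with $\E|T_k(a)v|^{-2s}\le1-s$ for all $a$ and all unit $v$. Now $|T_k(a)v|^{-2}$ is the derivative of $f_{T_k}(a,\cdot)$, and its logarithm is uniformly Lipschitz in $\arg v$. So there is $\theta_*\in(0,1)$ such that $\E(f_{T_k}(a,z)-f_{T_k}(a,y))^s\le(z-y)^s$ for $0\le z-y\le\theta_*$.

Let $B=[a,b]$. We have $0\le f_{T_k}(b,z)-f_{T_k}(a,z)\le d:=C_1|B|$ for a constant $C_1$. Therefore
\begin{equation}\label{eq:drift}
\E\bigl(f_{T_k}(b,z)-f_{T_k}(a,y)\bigr)^s\le(z-y)^s+d^s\qquad(0\le z-y\le\theta_*).
\end{equation}
Assume that $B$ is so short that $h:=\frac14(\theta_*/d)^s\ge1$. Put $\theta_j=\pi N_{jk,x}(B)$ and $t_i=\min\{j:\theta_j\ge i\pi\}$. If $t_i<\infty$, then $0\le\theta_{t_i}-i\pi\le d$. By~\eqref{eq:drift}, the process $(\theta_{t_i+j}-i\pi)^s-jd^s$, stopped when $\theta_{t_i+j}-i\pi$ first exceeds $\theta_*$, is a supermartingale. Hence, given the past up to $t_i$, the probability that $t_{i+1}-t_i\le h$ is at most $(h+1)(d/\theta_*)^s\le\frac12$. It follows that $\E e^{-t_i/h}\le(\frac12+\frac1{2e})^i\le e^{-i/3}$, and so
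$$
\PP(N_{n,x}(B)\ge i)\le\PP(t_i\le n)\le e^{n/h-i/3}.
$$
For $i=\lceil3n/h+3(2+1/s)\log n\rceil$ the right side is at most $n^{-2-1/s}$.

There are at most $2n^{1/s}$ dyadic intervals of length at least $n^{-1/s}$. By the Borel--Cantelli lemma, almost surely for large $n$ the required bound holds for all of them that satisfy $h\ge1$. An arbitrary interval $B$ is covered by a bounded number of these, each of length at most $2\max(|B|,n^{-1/s})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:lower}]
Countably many of the open sets $\{|\tr W|<2\}$ cover $\cE$. For given $W$ and $q$, the equality $W(a)^q=\mathrm{Id}$ holds for finitely many $a$ only, because $f_{W^q}(a,0)$ is strictly increasing in $a$. So for all but countably many $b\in\cE$, some $W(b)$ is conjugate to an irrational rotation. Fix such $b$ and~$W$.

The powers of $W(b)$ have norms bounded by some $H$, and they act on directions with dense orbits. Since $\lambda(b)>0$, some word $W'$ has $\|W'(b)\|>2H$. It then shortens the vectors in an open set of directions by a factor greater than $2H$. Thus for every unit vector $v$ there is $j$ with $|W'(b)W(b)^jv|<\frac12$. This inequality survives small changes of $v$ and of the letters. By compactness of the circle, there are $k$ and $p>0$ such that for every unit $v$,
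$$
\PP\bigl(|T_j(b)v|<\tfrac12\text{ for some }j\le k\bigr)\ge p.
$$

Let $B=[b-\tau,b+\tau]$ and $r=\lceil\log_2(K/\tau)\rceil$. By the strong Markov property, with probability at least $p^r$ we have $|T_j(b)v|\le\tau/K$ for some $j\le kr$. Lemma~\ref{l:turn}(1) gives $\PP(N_{kr,x}(B)\ge1)\ge p^r$ for every $x$. By~\eqref{eq:super} and independence, $\E\lfloor N_{ikr,x}(B)\rfloor\ge ip^r$ for all $i$. The ratios $N_{n,x}(B)/n$ are bounded, so $\kappa(B)\ge p^r/(kr)$. As $r=O(|\log\tau|)$, the claim follows.
\end{proof}

\subsection{Re-distribution of the density of states}
We need the following part of the description of finite products in~\cite{GK}.

\begin{theorem}[{Gorodetski, Kleptsyn \cite[Theorem~1.19, IV and V]{GK}}]\label{t:GK}
Divide a compact interval $J\subset\cE$ into $\lfloor\exp(n^{1/4})\rfloor$ equal closed cells. For every $\eps>0$ there is $c>0$ such that for large $n$, with probability at least $1-\exp(-cn^{1/4})$, one can choose points $a_i$ from distinct cells and times $n_i\le n$ with the following properties:
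\begin{enumerate}
\item $\log\|T_{n_i}(a_i)\|\ge\lambda(a_i)n_i-\eps n$, and if $2n_i\le n$, then $\log\|T_{2n_i}(a_i)\|\le\eps n$;
\item the measure $\frac1n\sum_i\delta_{(n_i/n,\,a_i)}$ is $\eps$-close to $\leb\times\kappa|_J$ in the L\'evy--Prokhorov metric.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{p:dos}]
By the Borel--Cantelli lemma, almost surely Theorem~\ref{t:GK} applies for all large $n$ with some $\eps=\eps_n\to0$. We may also assume that Proposition~\ref{p:upper} holds for $x=0$ and $x=\pi/2$. Let $\tau_n$ be the length of the cells, so that $|\log\tau_n|=O(n^{1/4})$. Put
$$
F_n:=\{i:\ n/4\le n_i\le n/2\},\qquad\rho_n:=(2M)^{-n},\qquad\mu_n:=\frac1n\sum_{i\in F_n}u_{a_i,\rho_n}.
$$
By property (2), $\mu_n\to\frac14\kappa|_J$ weakly and $\#F_n=O(n)$.

For $i\in F_n$ the word $T_{2n_i}$ is $nM^n$-Lipschitz, so its norm is at most $e^{\eps_nn}+1$ on $[a_i-\rho_n,a_i+\rho_n]$. Since $2n_i\ge n/2$, for each $m$ we have $\supp\mu_n\subset G_m$ once $n$ is large. By Lemma~\ref{l:closed}, it remains to bound $I(\mu_n)$.

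Let $i\in F_n$. One of the two coordinate vectors $v$ satisfies $|T_{n_i}(a_i)v|\ge\frac12\|T_{n_i}(a_i)\|$. By property (1) and~\eqref{eq:lambda}, the ratio $|T_{n_i}(a_i)v|/|T_{2n_i}(a_i)v|$ is exponentially large in $n$, so it exceeds $K/\tau_n$. Lemma~\ref{l:turn}(1) and~\eqref{eq:super} give
$$
(N_{n,0}+N_{n,\pi/2})([a_i-\tau_n,a_i+\tau_n])\ge1 .
$$
The $a_i$ come from distinct cells, so no point lies in more than four of these intervals. Proposition~\ref{p:upper} therefore yields
$$
\#\{j\in F_n:\ |a_j-a_i|\le r\}\le C'(nr^s+\log n)\qquad(r\ge\tau_n).
$$
Now use the second bound of~\eqref{eq:two} for the at most four indices $j$ with $|a_j-a_i|\le\tau_n$, and the first bound for the others:
\begin{multline*}
\sum_{j\in F_n}I(u_{a_i,\rho_n},u_{a_j,\rho_n})\\
\le4(1+|\log\rho_n|)+2\,\#F_n+\int_{\tau_n}^1C'(nr^s+\log n)\,\frac{dr}r=O(n).
\end{multline*}
Summing over $i\in F_n$ and dividing by $n^2$, we get $I(\mu_n)=O(1)$.
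\end{proof}

\subsection{Elliptic parameters}
Proposition~\ref{p:elliptic} rests on the fact that near every point of $\Sigma$ there are elliptic intervals of polynomial size.

\begin{lemma}\label{l:elliptic}
There is $\tau_0>0$ with the following property. If $b\in\Sigma$, $\tau<\tau_0$ and $[b-3\tau,b+3\tau]\subset(0,1)$, then $[c-\tau^{19},c+\tau^{19}]\subset\cE$ for some $c$ with $|c-b|\le2\tau$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:elliptic}]
Let $\mu$ be a probability measure of finite energy with compact support in $\Sigma\cap U$. Partition $[0,1]$ into intervals $B_i$ of small length $\tau$. Whenever $\mu(B_i)>0$, apply Lemma~\ref{l:elliptic} at a point of $B_i\cap\supp\mu$ to get a point $c_i$. The measures $\mu_\tau:=\sum_i\mu(B_i)\,u_{c_i,\tau^{19}}$ are supported in $\cE\cap U$ for small $\tau$, and they converge weakly to~$\mu$.

Let $x\in B_i$ and $y\in B_j$, so that $|x-c_i|,|y-c_j|\le3\tau$. Either $|c_i-c_j|\ge|x-y|/2$, or $|x-y|\le12\tau$. In both cases~\eqref{eq:two} gives
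$$
I(u_{c_i,\tau^{19}},u_{c_j,\tau^{19}})\le1+19\log\frac{12}{|x-y|}.
$$
Integrating against $\mu\times\mu$, we get $I(\mu_\tau)\le19I(\mu)+O(1)$. By Lemma~\ref{l:closed}, $\mu\in\cM(\cE\cap U)$. Thus $\Ca(\cE\cap U)\ge\Ca(\Sigma\cap U)$, and the reverse inequality follows from $\cE\subset\Sigma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:elliptic}]
Since $b\in\Sigma$, some bi-infinite sequence of letters has an orbit at $b$ with $|v_j|\le|v_0|$ for all $j\in\Z$. This is the standard criterion for the failure of uniform hyperbolicity \cite[Theorem~1.2]{DFLY}. Put $L=2\lceil K^2/\tau^2\rceil$. Applying Lemma~\ref{l:turn}(2) to the part $|j|\le L/2$ of this orbit, we find a word of length $L$ whose trace vanishes within distance $\tau$ of~$b$.

Consider all pairs $(W,c)$, where $W=A_\ell\cdots A_1$ has length $1\le\ell\le L$, such that
\begin{equation}\label{eq:pairs}
\tr W(c)=0,\qquad|c-b|\le(2-\ell/L)\tau .
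\end{equation}
We have just found one. Choose a pair with the least $\ell$. The matrix $W(c)$ has an eigenvector $z_0\in\C^2$ with eigenvalue $\sqrt{-1}$. Put $z_j=A_j(c)z_{j-1}$, so that $|z_\ell|=|z_0|$. Permuting the letters cyclically and rescaling, we may assume that $\min_j|z_j|=|z_0|=1$. Let $D=\max_j|z_j|=|z_m|$.

We claim that $D\le2MKL/\tau$. Suppose not. Then $0<m<\ell-1$, since $|z_{\ell-1}|\le M$. Either the real or the imaginary parts of the $z_j$ form an orbit $(v_j)$ with $|v_m|\ge D/2$, while $|v_0|,|v_{\ell-1}|\le M$. So Lemma~\ref{l:turn}(2) applies to the word $A_{\ell-1}\cdots A_1$ at $c$, with $\tau/L$ in place of $\tau$. It gives a pair satisfying~\eqref{eq:pairs} with length $\ell-1$, a contradiction.

Thus $1\le|z_j|\le D=O(\tau^{-3})$. Complete each $z_j/|z_j|$ to a unitary basis of determinant one. In these bases $A_j(c)$ is upper triangular. Its diagonal entries are $(|z_j|/|z_{j-1}|)^{\pm1}$, and the remaining entry has modulus at most $M$. The diagonal entries telescope, so every product $A_j(c)\cdots A_{i+1}(c)$ has norm at most
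$$
H:=D+LMD^2=O(\tau^{-8}).
$$
For $|a-c|\le\tau^{19}$, write $A_j(a)=A_j(c)+(A_j(a)-A_j(c))$ and expand the product:
$$
\|W(a)-W(c)\|\le H\bigl((1+HM\tau^{19})^L-1\bigr)=O(H^2L\tau^{19})=O(\tau).
$$
The constants depend only on $M$ and $\gamma$. Hence $|\tr W(a)|<2$ if $\tau$ is small.
\end{proof}

\section{Non-monotone lengths}\label{s:example}

The series $\sum_nn/|\log r_n|$ counts a center each time it is used. The following adaptation of the example of Duffin and Schaeffer~\cite{DS} shows that, in general, it does not determine the capacity.

\begin{example}
There is a uniform $G_\delta$-set with $\sum_nn/|\log r_n|=\infty$ and $\Ca(S)=0$.
\end{example}

The sum of the reciprocals of the primes diverges. So we can choose pairwise coprime odd integers $N_i$ with $\sum_{n\mid N_i,\,n>1}n\ge2^iN_i$. Put $r_n=\exp(-2^iN_i)$ if $n>1$ divides $N_i$, and $r_n=0$ for all other $n$. The divisors of each $N_i$ contribute at least $1$ to $\sum_nn/|\log r_n|$, so this series diverges. On the other hand, $R_q=r_q$ for $q>1$, and
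$$
\sum_{q>1}\frac{\varphi(q)}{|\log R_q|}\le\sum_i\frac1{2^iN_i}\sum_{q\mid N_i}\varphi(q)=\sum_i2^{-i}<\infty .
$$
By Theorem~\ref{t:main}, $\Ca(S)=0$.

\end{document}
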